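\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Free}{\mathbb F_2}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\supp}{supp}

\title{Lawlessness and Relations in Thompson's Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the lawlessness growth of Thompson's group $F$ is bounded below by a power of $n$, and that it is not linear: it lies between $n^{1/4-o(1)}$ and $O(n^{0.7})$. The lower bound comes from a polynomial form of the Brin--Squier theorem. Any two increasing piecewise linear homeomorphisms of the line with $\ell$ breakpoints satisfy a relation of length $\ell^{2+o(1)}$. The relation is found at random. The upper bound uses traversal sequences for cycles.
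\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

There are two elementary reasons why piecewise linear maps satisfy relations. Let $\PL(\R)$ be the group of increasing piecewise linear homeomorphisms of $\R$ with finitely many breakpoints, and let $\Free$ be the free group on $a,b$. First, the affine group is metabelian. Hence the word
\begin{equation}\label{czero}
c_0:=\big[[a,b],[a^{-1},b]\big],\qquad\text{where } [u,v]:=uvu^{-1}v^{-1},
\end{equation}
evaluated on two elements of $\PL(\R)$, fixes every point whose trajectory stays within one affine piece. Second, homeomorphisms with disjoint supports commute. If some word moves the support of $c_0$ off itself, then one further commutator gives a relation.

Arguments of this kind led Brin and Squier \cite{BS} to their theorem that $\PL(\R)$ has no non-abelian free subgroup. They also proved that no single relation holds for all pairs. A group with this last property is called \emph{lawless}, and Thompson's group $F\subset\PL(\R)$ is the standard finitely presented example of a lawless group without non-abelian free subgroups. Bradford \cite{Br} introduced the following invariant of such groups.

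\begin{definition}
Let $\Gamma$ be a group with a finite symmetric generating set and word length $|\cdot|$. The \emph{complexity} of a non-trivial word $w\in\Free$ is
$$\chi_\Gamma(w):=\min\{|f_1|+|f_2| : f_1,f_2\in\Gamma,\ w(f_1,f_2)\neq 1\},$$
where $\min\emptyset=\infty$. The \emph{lawlessness growth} of $\Gamma$ is
$$\A_\Gamma(n):=\max\{\chi_\Gamma(w) : 1\neq w\in\Free,\ |w|\le n\}.$$
\end{definition}

A change of generating set alters $\A_\Gamma$ by a bounded factor. The function is bounded exactly when $\Gamma$ contains $\Free$ \cite[Theorem 1.1]{Br}. The absence of free subgroups does not force any particular rate, since there are elementary amenable groups for which $\A_\Gamma$ tends to infinity as slowly as one likes \cite[Theorem 1.2]{Br}. Bradford took up the problem of estimating this function for Thompson's group and proved
\begin{equation}\label{old}
\A_F(n)\le Cn,
\end{equation}
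see \cite[Theorem 1.5]{Br}. (The letter $C$ stands for a positive constant which may change from line to line. It is absolute, except that it may depend on a group and generating set when these are under discussion.) This leaves two basic questions. Does $\A_F$ grow at least like a power of $n$? Is \eqref{old} sharp? We know of no earlier answer to either. We show that the answers are yes and no, respectively.

\begin{theorem}\label{thm:F}
For all $n\ge2$, the lawlessness growth of Thompson's group satisfies
$$n^{1/4}\exp\left(-C\sqrt{\log n}\right)\ \le\ \A_F(n)\ \le\ Cn^{0.7}.$$
\end{theorem}

The lower bound holds for every finitely generated subgroup of $\PL(\R)$, see Theorem \ref{thm:lower}. It is a consequence of our main result, which makes the Brin--Squier theorem quantitative.

\begin{theorem}\label{thm:main}
For every $\ell\ge2$ there is a random non-trivial word $w\in\Free$, always of length at most
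\begin{equation}\label{Lell}
L(\ell):=\ell^2\exp\left(C\sqrt{\log\ell}\right),
\end{equation}
with the following property. If $f_1,f_2\in\PL(\R)$ have at most $\ell$ breakpoints altogether, then
$$\Prob\big(w(f_1,f_2)=1\big)\ge\frac12.$$
In particular, every such pair satisfies a non-trivial relation of length at most $L(\ell)$.
\end{theorem}

The bound does not involve the slopes or the positions of the breakpoints, and the distribution of $w$ depends on $\ell$ alone. No bound of order smaller than $\ell$ is possible, see Remark \ref{rem:linear}.

Apart from the two observations above, the proofs draw on three sources:
\begin{itemize}
\item the coordinates of Deroin--Kleptsyn--Navas--Parwani \cite{DKNP}, in which a symmetric random walk by homeomorphisms of the line is a martingale;
\item the method of Kozma--Thom \cite{KT}, in which random words are chosen by a union bound and then merged by nested commutators;
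\item the lower bounds for universal traversal sequences on cycles due to Tompa \cite{To}, Buss--Tompa \cite{BT} and Dai--Flannery \cite{DF}.
\end{itemize}
We prove what we need from the first item, and quote the other two in Lemma \ref{lem:merge} and Theorem \ref{thm:uts}. In the martingale coordinates, the support of $c_0$ is covered by $\ell$ intervals of bounded length. A random word of length $T$ spreads each point over a distance of order $\sqrt T$. Once $T$ is somewhat larger than $\ell^2$, most of these intervals are therefore moved clear of all of them, and a commutator removes them from the support. This is the origin of the exponent $2$ in \eqref{Lell}.

Other proofs that $F$ is lawless were given by Ab\'ert \cite{Ab} and Esyp \cite{Es}. Brin \cite{Brin} showed that $F$ even has generating pairs without short relations, see also Akhmedov--Stein--Taback \cite{AST}. By Theorem \ref{thm:main}, a pair in $F$ without relations of length at most $n$ must have word length at least $n^{1/2-o(1)}$.

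We do not determine the exact exponent of $\A_F$. At the end of Section \ref{sec:upper} we explain how the remaining gap is related to the corresponding gap for traversal sequences.

\section{Lawlessness growth and common relations}

A lower bound for $\A_\Gamma$ is the same thing as a short relation shared by all short pairs. The following lemma just restates the definition.

\begin{lemma}\label{lem:restate}
We have $\A_\Gamma(n)>\rho$ if and only if some non-trivial word $w\in\Free$ of length at most $n$ satisfies $w(f_1,f_2)=1$ for all $f_1,f_2\in\Gamma$ with $|f_1|+|f_2|\le\rho$.
\end{lemma}

To find such a word it is enough to find a short list of words such that each pair satisfies one of them. The list can then be merged as follows.

\begin{lemma}[{\cite[Lemma 2.2]{KT}}]\label{lem:merge}
Let $w_1,\dots,w_m\in\Free$ be non-trivial. There is a non-trivial $w\in\Free$ with $|w|\le16m^2\max_i|w_i|$ such that, for elements $f_1,f_2$ of any group, $w(f_1,f_2)=1$ as soon as $w_i(f_1,f_2)=1$ for some $i$.
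\end{lemma}

The ball of radius $\rho$ in $F$ has exponentially many elements. If we merged one relation for each pair, the resulting word would have exponential length, and the lower bound for $\A_F$ would be logarithmic. This is why Theorem \ref{thm:main} is stated for a random word whose distribution does not depend on the pair.

\section{Random walks and harmonic coordinates}\label{sec:walk}

Put $\Sigma:=\{a,a^{-1},b,b^{-1}\}$. Throughout this section, $\Free$ acts by increasing homeomorphisms on a non-empty open interval $J$, and no point of $J$ is fixed by the whole group. The two lemmas below are versions of results in \cite[Sections 5 and 8]{DKNP}, and the function $V$ in the second proof is taken from there. We give proofs because we need absolute constants, and because our actions need not be minimal.

For $x\in J$ set
$$x^+:=\max_{s\in\Sigma}s(x),\qquad x^-:=\min_{s\in\Sigma}s(x).$$
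Then $x^-<x<x^+$. Both $x\mapsto x^+$ and $x\mapsto x^-$ are increasing homeomorphisms of $J$. They are inverse to each other, since $y\ge x^+$ is equivalent to $y^-\ge x$. For $k\in\Z$, we write $x^{[k]}$ for the image of $x$ under the $k$-th power of $x\mapsto x^+$. This map has no fixed point, so $x^{[k]}$ tends to the two ends of $J$ as $k\to\pm\infty$.

\begin{lemma}\label{lem:harmonic}
There is a non-constant, non-decreasing function $\varphi\colon J\to\R$ such that
\begin{equation}\label{harm}
\sum_{s\in\Sigma}\varphi(s(x))=4\varphi(x)\qquad\text{for all }x\in J.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0\in J$ and put $x_k:=x_0^{[k]}$. Consider the random walk on $J$ which at each step applies an independent uniform element of $\Sigma$. For $N\ge1$, let $h_N(x)$ be the probability that the walk started at $x$ reaches $\{y\ge x_N\}$ without having visited $\{y\le x_{-N}\}$. Driving two walks by the same letters shows that $h_N$ is non-decreasing. Moreover, $h_N(x_{-N})=0$, $h_N(x_N)=1$, and $h_N$ satisfies \eqref{harm} for $x_{-N}<x<x_N$.

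Put $d_k:=h_N(x_{k+1})-h_N(x_k)$ for $-N\le k<N$. The four points $s(x_k)$ lie in $[x_{k-1},x_{k+1}]$ and include both endpoints. For $|k|<N$ this gives
$$h_N(x_{k+1})+3h_N(x_{k-1})\le4h_N(x_k)\le3h_N(x_{k+1})+h_N(x_{k-1}),$$
that is, $d_k\le3d_{k-1}$ and $d_{k-1}\le3d_k$. The $d_k$ sum to $1$, so $d_0>0$ and $d_k\le3^{|k|}d_0$.

It follows that the functions $\varphi_N:=(h_N-h_N(x_0))/d_0$ are bounded at each point of $J$, uniformly in $N$. They satisfy $\varphi_N(x_0)=0$ and $\varphi_N(x_1)=1$. Let $\varphi$ be their pointwise limit along a non-principal ultrafilter.
\end{proof}

The next lemma says that, measured by $\varphi$, the steps of the walk have about the same size everywhere.

\begin{lemma}\label{lem:variance}
After multiplying $\varphi$ by a positive constant, we have
\begin{equation}\label{var}
\frac1{16}\le\sum_{s\in\Sigma}\big(\varphi(s(x))-\varphi(x)\big)^2\le1\qquad\text{for all }x\in J.
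\end{equation}
\end{lemma}

\begin{proof}
For $x\le y$, the four numbers $\varphi(s(y))-\varphi(s(x))$ are non-negative, and their sum is $4(\varphi(y)-\varphi(x))$. Hence $\bar s(\varphi(x)):=\varphi(s(x))$ is a well-defined, non-decreasing, $4$-Lipschitz map of $\varphi(J)$ to itself. Its inverse is the map associated with $s^{-1}$.

Extend $\bar s$ by continuity to the closure of $\varphi(J)$, and then affinely over each bounded complementary interval. We obtain increasing $4$-Lipschitz homeomorphisms of the convex hull $H$ of this closure. The maps associated with $s$ and $s^{-1}$ are still inverse to each other, and
\begin{equation}\label{mean}
\sum_{s\in\Sigma}\bar s(t)=4t\qquad\text{for all }t\in H.
\end{equation}
For $t\in H$ define, with oriented integrals,
$$V_s(t):=\int_{\bar s^{-1}(t)}^{t}(\bar s(u)-t)\,du,\qquad V(t):=\sum_{s\in\Sigma}V_s(t).$$
The function $V_s$ is locally Lipschitz. The integrand vanishes at the lower limit, so $V_s'(t)=\bar s(t)+\bar s^{-1}(t)-2t$ almost everywhere. By \eqref{mean}, $V$ is constant.

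The number $V_s(t)$ is the area of a curvilinear right triangle. Its vertical side has length $q=|\bar s(t)-t|$, and its curved side is a piece of the graph of $\bar s$, whose difference quotients lie in $[1/4,4]$. Thus $q^2/8\le V_s(t)\le2q^2$. Summing over $s$, we get
$$\frac V2\le\sum_{s\in\Sigma}(\bar s(t)-t)^2\le8V.$$
If $V=0$, then $\varphi(x^+)=\varphi(x)$ for all $x$, which forces $\varphi$ to be constant. So $V>0$, and dividing $\varphi$ by $\sqrt{8V}$ gives \eqref{var}.
\end{proof}

We fix $\varphi$ satisfying \eqref{harm} and \eqref{var}. For a compact interval $I=[x,y]\subset J$ we put $\lambda(I):=\varphi(y)-\varphi(x)$. By \eqref{var},
\begin{equation}\label{step}
\lambda([x,x^+])\le1\qquad\text{for all }x\in J.
\end{equation}
Let $s_1,s_2,\dots$ be independent and uniform in $\Sigma$. For an integer $T\ge1$, let $\mu_T$ be the distribution of $s_t\cdots s_1\in\Free$, where $t$ is uniform in $\{0,\dots,T-1\}$ and independent of the letters. This distribution is invariant under inversion.

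\begin{proposition}\label{prop:walk}
Let $g$ have distribution $\mu_T$. For every $x\in J$ and every compact interval $I\subset J$,
$$\E\,\lambda(gI)=\lambda(I)\qquad\text{and}\qquad\Prob(g(x)\in I)\le\frac{128\,(1+\lambda(I))}{\sqrt T}.$$
\end{proposition}

\begin{proof}
By \eqref{harm}, the process $X_t:=\varphi(s_t\cdots s_1(x))$ is a martingale. Applying this to the two endpoints of $I$ gives the first claim.

The second claim is the usual estimate of a local time by a convex function. By \eqref{var}, the increments of $X_t$ are at most $1$ in absolute value, and their conditional variance is at least $1/64$. Let $\alpha\le\beta$ be the values of $\varphi$ at the endpoints of $I$. Let $\psi\colon\R\to\R$ be the convex $C^1$-function which equals $\frac12\big(u-\frac{\alpha+\beta}2\big)^2$ for $u\in[\alpha-1,\beta+1]$ and is affine on each side of this interval. Then $|\psi'|\le1+\lambda(I)$.

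The conditional expectation of $\psi(X_{t+1})-\psi(X_t)$, given $s_1,\dots,s_t$, is always non-negative. If $X_t\in[\alpha,\beta]$, it equals half the conditional variance, so it is at least $1/128$. Therefore
\begin{align*}
\frac1{128}\sum_{t=0}^{T-1}\Prob\big(X_t\in[\alpha,\beta]\big)
&\le\E\big(\psi(X_T)-\psi(X_0)\big)\\
&\le(1+\lambda(I))\,\E|X_T-X_0|\\
&\le(1+\lambda(I))\sqrt T.
\end{align*}
Since $\varphi(I)\subset[\alpha,\beta]$, the claim follows on dividing by $T$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix $f_1,f_2\in\PL(\R)$, let $B$ be the set of all their breakpoints, and assume that $|B|\le\ell$. Let $\Free$ act on $\R$ through $a\mapsto f_1$, $b\mapsto f_2$. For $c\in\Free$, write $\supp(c)$ for the set of points moved by $c$.

Let $\Omega$ be the open set of points which are moved by $f_1$ or by $f_2$. Every component of $\Omega$ is an invariant open interval without a common fixed point, so Section \ref{sec:walk} applies to it. We choose a function $\varphi$ on each component. This defines $\lambda(I)$ for all compact intervals $I\subset\Omega$.

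Call $S\subset\Omega$ \emph{admissible} if it is a finite, possibly empty, union of compact intervals. Let $\nu(S)$ be the number of components of $S$, and put
$$\|S\|:=\sum_{I\text{ a component of }S}(1+\lambda(I)).$$
Since $\varphi$ is non-decreasing, we have $\|S\cup S'\|\le\|S\|+\|S'\|$.

We will construct a sequence of non-trivial words whose supports lie in admissible sets with fewer and fewer components. The first is the word $c_0$ from \eqref{czero}, which has length at most $16$. It is non-trivial, because the products $[a,b][a^{-1},b]$ and $[a^{-1},b][a,b]$ are reduced as written and begin with different letters.

\begin{lemma}\label{lem:start}
There is an admissible set $S_0\supset\supp(c_0)$ with $\nu(S_0)\le\ell$ and $\|S_0\|\le33\ell$.
\end{lemma}

\begin{proof}
Let $S_0$ be the union of the intervals $[z^{[-16]},z^{[16]}]$ for $z\in B\cap\Omega$. The two estimates follow from \eqref{step}. Points outside $\Omega$ are fixed by every word, so it remains to consider $x\in\Omega\setminus S_0$.

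For such $x$, the interval $I:=[x^{[-16]},x^{[16]}]$ contains no point of $B$. Thus $f_1$ and $f_2$ agree on $I$ with affine maps $A_1$ and $A_2$. When the letters of $c_0$ are applied to $x$ one at a time, all the points that occur lie in $I$. Each step by $f_i^{\pm1}$ begins and ends in $I$, and is therefore also a step by $A_i^{\pm1}$. Hence
$$c_0(f_1,f_2)(x)=c_0(A_1,A_2)(x)=x,$$
as the affine group is metabelian.
\end{proof}

Next we describe one step of the construction. For $c,g\in\Free$ with $c\ne1$, set
$$c*g:=\begin{cases}[c,gcg^{-1}]&\text{if this element of $\Free$ is non-trivial,}\\ c&\text{otherwise.}\end{cases}$$
The word $c*g$ is non-trivial, it does not depend on $f_1,f_2$, and
\begin{equation}\label{length}
|c*g|\le4|c|+4|g|.
\end{equation}
For an admissible set $S$, let $S*g$ be the union of those components of $S\cup gS$ which meet $S\cap gS$. This set is again admissible.

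\begin{lemma}\label{lem:support}
If $\supp(c)\subset S$, then $\supp(c*g)\subset S*g$.
\end{lemma}

\begin{proof}
Put $c':=gcg^{-1}$, so that $\supp(c')\subset gS$. Both $c$ and $c'$ fix every point outside $S\cup gS$, and hence preserve each component $I$ of this set. Suppose that $I$ does not meet $S\cap gS$. Then $I$ is the disjoint union of the closed sets $I\cap S$ and $I\cap gS$, so one of them is empty. Thus $c$ or $c'$ acts trivially on $I$, and so does $[c,c']$. This proves $\supp([c,c'])\subset S*g$.

Suppose now that $[c,c']=1$ in $\Free$. Then $c$ and $c'$ are powers of a common element. Being conjugate, they have the same cyclically reduced length, so $c'=c^{\pm1}$. Hence $\supp(c)=\supp(c')\subset S\cap gS\subset S*g$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $S$ be admissible and let $g$ have distribution $\mu_T$. Then
$$\E\,\|S*g\|\le2\|S\|\qquad\text{and}\qquad\E\,\nu(S*g)\le\frac{256\,\|S\|}{\sqrt T}\,\nu(S).$$
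\end{lemma}

\begin{proof}
We have $\|S*g\|\le\|S\|+\|gS\|$, and $\E\|gS\|=\|S\|$ by Proposition \ref{prop:walk}. This gives the first inequality.

Let $P$ be the set of left endpoints of the components of $S$. Each component of $S*g$ contains a component of $S\cap gS$. The left endpoint of the latter belongs to $P\cap gS$ or to $gP\cap S$. Therefore
$$\nu(S*g)\le\big|\{x\in P:g^{-1}(x)\in S\}\big|+\big|\{x\in P:g(x)\in S\}\big|.$$
For $x\in P$, the point $g(x)$ stays in the component of $\Omega$ that contains $x$. Summing the estimate of Proposition \ref{prop:walk} over the components of $S$ which lie there, we get $\Prob(g(x)\in S)\le128\|S\|/\sqrt T$. The same holds for $g^{-1}$, which has the same distribution as $g$. Since $|P|=\nu(S)$, the second inequality follows.
\end{proof}

So the size $\|S\|$ may double at each step, but for large $T$ the number of components drops much faster. It remains to choose the parameters.

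\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
$$K:=132\,\ell,\qquad r:=\left\lceil\sqrt{\log_2K}\,\right\rceil,\qquad T:=(256\cdot4^rK)^2.$$
Let $g_1,\dots,g_r$ be independent with distribution $\mu_T$. Starting from $c_0$ and the set $S_0$ of Lemma \ref{lem:start}, define
$$c_i:=c_{i-1}*g_i,\qquad S_i:=S_{i-1}*g_i\qquad(1\le i\le r).$$
Our word is $w:=c_r$. It is non-trivial, and its distribution depends only on $\ell$. By \eqref{length} we have $|c_i|+2T\le4(|c_{i-1}|+2T)$, and so
$$|w|\le4^r(16+2T)\le3\cdot2^{16}\cdot64^rK^2\le\ell^2\exp\left(C\sqrt{\log\ell}\right).$$
By Lemma \ref{lem:support}, $\supp(w)\subset S_r$. It is therefore enough to show that $S_r$ is empty with probability at least $1/2$.

For $0\le i\le r$, let $G_i$ be the event that $\|S_j\|\le2^jK$ for all $j<i$. By Lemma \ref{lem:shrink}, the sequence $2^{-j}\|S_j\|$ is a non-negative supermartingale. Its initial value is at most $K/4$, so the maximal inequality gives
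\begin{equation}\label{good}
\Prob(G_r)\ge\frac34.
\end{equation}
Let $0\le i<r$. The event $G_{i+1}$ is contained in $G_i$ and is determined by $g_1,\dots,g_i$. On this event,
$$\frac{256\,\|S_i\|}{\sqrt T}\le\frac{2^i}{4^r}\le2^{-r}.$$
Conditioning on $g_1,\dots,g_i$ and using Lemma \ref{lem:shrink} again, we obtain
$$\E\big(\nu(S_{i+1})\,\mathbf 1_{G_{i+1}}\big)\le2^{-r}\,\E\big(\nu(S_i)\,\mathbf 1_{G_i}\big).$$
After $r$ steps this yields
$$\Prob\big(G_r\cap\{S_r\ne\emptyset\}\big)\le\E\big(\nu(S_r)\,\mathbf 1_{G_r}\big)\le2^{-r^2}\ell\le\frac\ell K<\frac14.$$
Together with \eqref{good}, this gives $\Prob(S_r=\emptyset)\ge1/2$.
\end{proof}

\section{Lower bounds for the lawlessness growth}\label{sec:lower}

We now pass from one pair to all pairs in a ball. The following theorem contains the lower bound of Theorem \ref{thm:F}.

\begin{theorem}\label{thm:lower}
Let $\Gamma$ be a finitely generated subgroup of $\PL(\R)$. For every integer $\rho\ge2$ there is a non-trivial word $w\in\Free$ with
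$$|w|\le\rho^4\exp\left(C\sqrt{\log\rho}\right)$$
which vanishes on all pairs $f_1,f_2\in\Gamma$ with $|f_1|+|f_2|\le\rho$. Consequently,
$$\A_\Gamma(n)\ge n^{1/4}\exp\left(-C\sqrt{\log n}\right)\qquad\text{for all }n\ge2.$$
\end{theorem}

\begin{proof}
Let $X$ be the finite symmetric generating set, and let $D\ge1$ bound the number of breakpoints of each element of $X$. The number of breakpoints is subadditive under composition. So a pair with $|f_1|+|f_2|\le\rho$ has at most $D\rho$ breakpoints altogether. There are at most $N:=(|X|+1)^{2\rho}$ such pairs.

Put $m:=\lfloor\log_2N\rfloor+1\le C\rho$, and take $m$ independent copies of the random word of Theorem \ref{thm:main} with $\ell=D\rho$. For a fixed pair, the probability that none of them vanishes on it is at most $2^{-m}<1/N$. Hence there are non-trivial words $w_1,\dots,w_m$ of length at most $L(D\rho)$ such that each of the pairs satisfies at least one of them. Lemma \ref{lem:merge} merges them into a non-trivial word of length at most
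$$16m^2L(D\rho)\le\rho^4\exp\left(C_1\sqrt{\log\rho}\right),$$
where $C_1$ depends only on $X$. This is the first claim.

Given $n$, let $\rho$ be the integer part of $n^{1/4}\exp(-C_1\sqrt{\log n})$. For large $n$ we have $2\le\rho\le n$, and the word just constructed has length at most $n$. By Lemma \ref{lem:restate},
$$\A_\Gamma(n)\ge\rho+1\ge n^{1/4}\exp\left(-C_1\sqrt{\log n}\right).$$
Since $\A_\Gamma\ge1$, the finitely many remaining values of $n$ are covered by enlarging the constant.
\end{proof}

Thus the arbitrarily slow lawlessness growth found in \cite[Theorem 1.2]{Br} cannot occur in $\PL(\R)$.

\section{Traversal sequences and upper bounds}\label{sec:upper}

We use the standard model of $F$ on the line, see \cite[Proposition 7.2]{Br}. It consists of those elements of $\PL(\R)$ which have dyadic breakpoints, have powers of $2$ as slopes, and are integer translations near $+\infty$ and near $-\infty$.

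A familiar way to show that a word $w$ is not a law in $F$ is to play ping-pong on a chain of overlapping bumps. This leads to \eqref{old}, because a trajectory of $w$ may run through about $|w|$ bumps. We shall choose the direction of each bump according to $w$, so that the trajectory is turned back before it gets far. This is a known combinatorial problem.

A \emph{labelling} of the $\ell$-cycle is a function $\varepsilon\colon\Z/\ell\Z\to\{\pm1\}$. Given a labelling and a starting vertex $p_0$, a sequence $\sigma_1,\dots,\sigma_k\in\{\pm1\}$ determines a walk by the rule
\begin{equation}\label{walk}
p_t:=p_{t-1}+\sigma_t\,\varepsilon(p_{t-1})\qquad(1\le t\le k).
\end{equation}
The sequence is a \emph{universal traversal sequence} for the $\ell$-cycle if this walk visits every vertex, for every labelling and every starting vertex. Let $U(\ell)$ be the least length of such a sequence. The probabilistic argument of \cite{AKLLR} gives $U(\ell)=O(\ell^3)$. In the other direction, Tompa \cite{To} proved $U(\ell)=\Omega(\ell^{1.29})$, and Buss and Tompa \cite{BT} raised the exponent to $1.33$. We use the following improvement.

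\begin{theorem}[Dai--Flannery \cite{DF}]\label{thm:uts}
For all $\ell\ge3$ we have $U(\ell)\ge\ell^{1.43}/C$.
\end{theorem}

The connection with Thompson's group is as follows.

\begin{proposition}\label{prop:uts}
If $\ell\ge3$ and $n<U(\ell)$, then $\A_F(n)\le C\ell$.
\end{proposition}

\begin{proof}
Let $\tau\in F$ be the translation $x\mapsto x+1$. Let $h_0\in F$ be the identity outside $[-1,1]$, and on $[-1,1]$ let its graph be the polygonal line through
$$(-1,-1),\quad(-\tfrac12,0),\quad(0,\tfrac12),\quad(1,1).$$
Put $h:=h_0^3$. Then $h(x)>x$ on $(-1,1)$, and we have $h(-\frac14)=\frac{13}{16}$ and $h^{-1}(\frac14)=-\frac{13}{16}$. For $j\in\Z$ write $I_j:=[j-\frac14,j+\frac14]$. It follows that
\begin{equation}\label{pingpong}
h^m(I_0)\subset I_1\setminus\{1\}\quad\text{and}\quad h^{-m}(I_0)\subset I_{-1}\setminus\{-1\}\qquad\text{for all }m\ge1.
\end{equation}

Let $w\in\Free$ be non-trivial with $|w|\le n$. Complexity is invariant under conjugation of $w$. If $w$ is conjugate to a power of $a$ or of $b$, then $w(\tau,\tau)\ne1$ and there is nothing more to prove. Otherwise we may assume that
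$$w=b^{m_k}a^{m_{k-1}}\cdots b^{m_2}a^{m_1},$$
where $k\le n$ is even and positive, and all $m_t$ are non-zero. Let $\sigma_t$ be the sign of $m_t$.

Since $k<U(\ell)$, there are a labelling $\varepsilon$ and a starting vertex for which the walk \eqref{walk} misses some vertex of the $\ell$-cycle. After a rotation, the starting vertex is $0$. Regard $\varepsilon$ as a periodic function on $\Z$, and lift the walk to $\Z$ with $p_0=0$. The lifted walk avoids a residue class modulo $\ell$, so $|p_t|<\ell$ for all $t$. Note also that $p_t\equiv t\pmod2$. Define
$$f_1:=\prod_{\substack{|j|<\ell\\ j\text{ even}}}\tau^jh^{\varepsilon(j)}\tau^{-j},\qquad f_2:=\prod_{\substack{|j|<\ell\\ j\text{ odd}}}\tau^jh^{\varepsilon(j)}\tau^{-j}.$$
In each product, the factors have the pairwise disjoint supports $(j-1,j+1)$. If the factors are written in increasing order of $j$, the powers of $\tau$ telescope. Hence $|f_1|+|f_2|\le C\ell$.

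Put $x_0:=0$, and let $x_t$ be the image of $x_0$ under the rightmost $t$ syllables of $w(f_1,f_2)$. Suppose that $x_{t-1}\in I_{p_{t-1}}$, as is the case for $t=1$. The next syllable is $f_1^{m_t}$ if $p_{t-1}$ is even, and $f_2^{m_t}$ if $p_{t-1}$ is odd. In both cases it acts on $I_{p_{t-1}}$ as
$$\tau^{p_{t-1}}\,h^{m_t\varepsilon(p_{t-1})}\,\tau^{-p_{t-1}}.$$
By \eqref{walk} and \eqref{pingpong}, we get $x_t\in I_{p_t}\setminus\{p_t\}$. By induction, $x_k$ is not an integer. In particular $x_k\ne x_0$, so $w(f_1,f_2)\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
The lower bound is a special case of Theorem \ref{thm:lower}. By Theorem \ref{thm:uts}, there is an $\ell$ with $3\le\ell\le Cn^{1/1.43}$ and $U(\ell)>n$. Since $1/1.43<0.7$, the upper bound follows from Proposition \ref{prop:uts}.
\end{proof}

Tompa's original estimate is already enough to show that \eqref{old} is not sharp. It gives the exponent $0.78$ in place of $0.7$.

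\begin{remark}\label{rem:linear}
For any labelling, a walk of fewer than $\ell$ steps from $0$ stays in $(-\ell,\ell)$. The proof of Proposition \ref{prop:uts} therefore shows that the pair $f_1,f_2$ built from any labelling satisfies no non-trivial relation of length less than $\ell$. This pair has $O(\ell)$ breakpoints. So the exponent $2$ in Theorem \ref{thm:main} cannot be replaced by a number smaller than $1$.
\end{remark}

Proposition \ref{prop:uts} also indicates how hard it would be to improve the lower bound substantially. An estimate $\A_F(n)\ge n^{\alpha}/C$ implies $U(\ell)=O(\ell^{1/\alpha})$. Any exponent $\alpha>1/3$ would thus give universal traversal sequences for cycles that beat the cubic bound by a power of $\ell$. We do not know whether the exponent $1/4$ in Theorem \ref{thm:F} can be improved at all, or whether every pair with $\ell$ breakpoints satisfies a relation of length $\ell^{1+o(1)}$.

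\end{document}
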